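\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of small-scale equidistribution]{A short proof of small-scale equidistribution for random spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of de Courcy-Ireland's theorem that a random spherical harmonic of degree $m$ equidistributes on all caps of radius $r$ at once when $rm/\log m \to \infty$. The analytic input is the formula for the Poisson kernel. No asymptotics of special functions are needed, and the constants are explicit.
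\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\phi_1,\dots,\phi_{2m+1}$ be a real orthonormal basis of the spherical harmonics of degree $m \geq 1$ on $S^2$, and let $\xi_1,\dots,\xi_{2m+1}$ be independent standard Gaussians. The \emph{random spherical harmonic} of degree $m$ is
\begin{equation*}
\phi = \frac{1}{\sqrt{2m+1}} \sum_j \xi_j \phi_j .
\end{equation*}
Write $B_r(z)$ for the cap with center $z$ and geodesic radius $r \in (0,\pi]$. Its share of the sphere is
\begin{equation} \label{eqn:volume}
\frac{\vol(B_r)}{4\pi} = \sin^2(r/2) \geq \frac{r^2}{\pi^2}.
\end{equation}
The average of $\phi^2$ over any cap has expectation $1/(4\pi)$. The \emph{discrepancy} is the largest deviation from this value:
\begin{equation*}
D(r,m) = \sup_{z \in S^2} \left| \frac{1}{\vol(B_r)} \int_{B_r(z)} \phi^2 - \frac{1}{4\pi} \right| .
\end{equation*}
We reprove the main theorem of de Courcy-Ireland \cite{dCI}, in the following explicit form.

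\begin{theorem} \label{thm:main}
For $m \geq 1$, $0 < r \leq \pi$ and $0 < \epsilon \leq 1/2$,
\begin{equation} \label{eqn:main}
\prob\{ D(r,m) > \epsilon \} \leq \frac{16\pi^2}{\epsilon^2 r^2} \exp\left( - \frac{\epsilon^2 rm}{32\pi} \right).
\end{equation}
In particular, $\prob\{D(r,m) > \epsilon\} \to 0$ for every fixed $\epsilon > 0$ when $m \to \infty$ and $rm/\log m \to \infty$.
\end{theorem}

The factor $r^{-2}$ in \eqref{eqn:main} may be replaced by $m^2$. Indeed, $r^{-2} \leq m^2$ if $rm \geq 1$, and otherwise the new bound exceeds $1$. This gives the rate $C(\epsilon) m^2 e^{-c\epsilon^2 rm}$ obtained in \cite{dCI}. It also gives the last assertion of the theorem, for which it is enough to treat $\epsilon \leq 1/2$.

The mass of $\phi$ in a cap is a weighted sum of squares of Gaussians, and such a sum concentrates as soon as no single weight is large. So we need only an upper bound for the largest weight, that is, for the mass that one harmonic can place in the cap. Intuitively, a wave moving at unit speed crosses a set of diameter $d$ in time $d$, and so should keep only a fraction $O(d)$ of its mass there. On the sphere an exact identity makes this rigorous, as we show in Section~\ref{sec:mass}.

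\begin{proposition} \label{prop:mass}
Let $E \subseteq S^2$ be a measurable set of geodesic diameter at most $d$. Every real spherical harmonic $f$, of any degree, satisfies
\begin{equation*}
\int_E f^2 \leq \frac{2d}{\pi} \int_{S^2} f^2 .
\end{equation*}
\end{proposition}

The tail bound for a single cap follows in a few lines, given in Section~\ref{sec:chernoff}.

\begin{lemma} \label{lem:tails}
For a cap $B$ of radius $s \in (0,\pi]$, put $Y(B) = \frac{4\pi}{\vol(B)} \int_B \phi^2$. Then, for $0 < \epsilon \leq 1$,
\begin{equation*}
\prob\{ |Y(B) - 1| > \epsilon \} \leq 2 \exp\left( - \frac{\epsilon^2 sm}{16\pi} \right).
\end{equation*}
\end{lemma}

In Section~\ref{sec:grid} we pass to all caps by trapping each one between two members of a fixed finite family. The comparison uses only that $\phi^2 \geq 0$.

The plan of combining a Chernoff bound with a union bound comes from \cite{dCI}. There the weights are estimated individually, using Hilb's formula and the asymptotics of Bessel functions in three ranges. That proof also needs upper and lower bounds for the variance, and the theorem of Burq and Lebeau \cite{BL} on $\|\phi\|_\infty$. None of these is used here. The sequel \cite{dCI2} treats random waves on compact manifolds. It controls the largest weight by the variance, at the price of a second logarithm in dimension two.

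For caps of radius at least $1/m$, and with an unspecified constant, Proposition~\ref{prop:mass} is a case of an estimate of Sogge \cite[(4.1)]{So}, which holds on every compact manifold. His proof uses the asymptotic form of a smoothed spectral projector and H\"ormander's theorem on oscillatory integrals. Han and Tacy \cite{HT} already combined local $L^2$ bounds of this kind with concentration of measure, and obtained uniform equidistribution at scales near the square root of the wavelength. For the distribution of the sign of $\phi$ at the scale $(\log m)/m$, see Muirhead and Wigman \cite{MW}.

The individual devices below are classical. Continuing the Poisson kernel to the unit circle is a standard way to solve the wave equation on the sphere \cite[Chapter~8]{T}, and the vanishing that we extract from it is a form of the Dirichlet--Mehler formula \cite[Section~4.8]{Sz}. The Chernoff computation is the usual one for weighted $\chi^2$ variables (compare \cite[Lemma~1]{LM}), and trapping by nested sets is the bracketing argument of empirical process theory. Our contribution is the elementary proof of Proposition~\ref{prop:mass} and the reduction of the whole theorem to it.

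\section{Two facts from analysis} \label{sec:facts}

Let $P_\ell$ be the Legendre polynomial of degree $\ell$, so that $P_\ell(1) = 1$ and $|P_\ell| \leq 1$ on $[-1,1]$. Both facts below are textbook material; see \cite[Chapter~IV]{SW}.

\begin{fact} \label{fact:addition}
\textbf{(Addition formula)}
Spherical harmonics of different degrees are orthogonal in $L^2(S^2)$, and the orthogonal projection $\Pi_\ell$ onto those of degree $\ell$ has kernel $\frac{2\ell+1}{4\pi} P_\ell(x \cdot y)$. In particular, $\sum_j \phi_j(x)^2 = \frac{2m+1}{4\pi}$ for all $x$.
\end{fact}

\begin{fact} \label{fact:poisson}
\textbf{(Poisson kernel)}
For real $\theta$ and complex $w$ with $|w| < 1$,
\begin{equation*}
\sum_{\ell \geq 0} (2\ell+1) P_\ell(\cos\theta) w^\ell = \frac{1-w^2}{(1 - 2w\cos\theta + w^2)^{3/2}} .
\end{equation*}
\end{fact}

This results from applying $1 + 2w\,\partial_w$ to the generating function $\sum_\ell P_\ell(\cos\theta) w^\ell = (1 - 2w\cos\theta + w^2)^{-1/2}$. We use only its square, so the branch of the root will not matter.

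\section{Proof of Proposition~\ref{prop:mass}} \label{sec:mass}

We may assume $d < \pi$. Let $f$ have degree $m$, put $g = f \mathbf{1}_E$, and write $\|\cdot\|$ for the norm of $L^2(S^2)$. By Fact~\ref{fact:addition}, the numbers
\begin{equation} \label{eqn:a}
a_\ell = \|\Pi_\ell g\|^2 = \frac{2\ell+1}{4\pi} \int_E \int_E P_\ell(x \cdot y) f(x) f(y) \, dx \, dy
\end{equation}
satisfy $\sum_\ell a_\ell \leq \|g\|^2$. Hence the series
\begin{equation*}
S(t) = \sum_{\ell \geq 0} a_\ell \sin\big( (\ell + \tfrac12) t \big)
\end{equation*}
converges uniformly, and $|S(t)| \leq \|g\|^2$.

We claim that $S(t) = 0$ for $d < t < \pi$. Fix such a $t$, and for $0 < \rho < 1$ set
\begin{equation*}
K_\rho(\theta) = \sum_{\ell \geq 0} (2\ell+1) P_\ell(\cos\theta) \rho^\ell e^{i(\ell + 1/2)t} .
\end{equation*}
Fact~\ref{fact:poisson} with $w = \rho e^{it}$ shows that, as $\rho \to 1$,
\begin{equation} \label{eqn:square}
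K_\rho(\theta)^2 = \frac{(w^{-1} - w)^2}{\rho \, (w^{-1} + w - 2\cos\theta)^3} \longrightarrow \frac{\sin^2 t}{2(\cos\theta - \cos t)^3} .
\end{equation}
For $0 \leq \theta \leq d$ we have $\cos\theta - \cos t \geq \cos d - \cos t > 0$, so on this interval the convergence is uniform and the limit is positive. Therefore $2(\Im K_\rho)^2 = |K_\rho^2| - \Re(K_\rho^2)$ tends to $0$ uniformly on $[0,d]$. Any two points of $E$ are within distance $d$, so \eqref{eqn:a} gives
\begin{align*}
S(t) &= \lim_{\rho \to 1} \sum_{\ell \geq 0} a_\ell \rho^\ell \sin\big( (\ell + \tfrac12) t \big) \\
&= \lim_{\rho \to 1} \frac{1}{4\pi} \int_E \int_E \Im K_\rho\big(\operatorname{dist}(x,y)\big) f(x) f(y) \, dx \, dy = 0 ,
\end{align*}
as claimed.

The functions $\sin((\ell + \frac12)t)$ are orthogonal on $[0,\pi]$, each with squared norm $\pi/2$. By the claim,
\begin{equation*}
a_m = \frac{2}{\pi} \int_0^d S(t) \sin\big( (m + \tfrac12) t \big) \, dt \leq \frac{2d}{\pi} \|g\|^2 .
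\end{equation*}
Finally, $\|g\|^2 = \langle f, g \rangle = \langle f, \Pi_m g \rangle$, so the Cauchy--Schwarz inequality yields
\begin{equation*}
\|g\|^4 \leq \|f\|^2 a_m \leq \frac{2d}{\pi} \|f\|^2 \|g\|^2 .
\end{equation*}
Since $\|g\|^2 = \int_E f^2$, the proposition follows. \qed

\section{Union bound over nested caps} \label{sec:grid}

We deduce Theorem~\ref{thm:main} from Lemma~\ref{lem:tails}. Choose a maximal set of points $z_1,\dots,z_N$ at mutual distances at least $\epsilon r$. The open caps of radius $\epsilon r/2$ about these points are disjoint, so $N \leq 4\pi^2/(\epsilon r)^2$ by \eqref{eqn:volume}. Put
\begin{equation*}
r_- = (1-\epsilon) r, \qquad r_+ = \min\{ (1+\epsilon) r, \pi \} .
\end{equation*}
Both radii are at least $r/2$. By Lemma~\ref{lem:tails}, the $2N$ inequalities
\begin{equation} \label{eqn:good}
\big| Y(B_{r_\pm}(z_j)) - 1 \big| \leq \epsilon, \qquad 1 \leq j \leq N,
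\end{equation}
all hold outside an event of probability at most $4N \exp(-\epsilon^2 rm/(32\pi))$. This is at most the right side of \eqref{eqn:main}.

Suppose that \eqref{eqn:good} holds, and let $z \in S^2$. By maximality, some $z_j$ lies within $\epsilon r$ of $z$, and then
\begin{equation*}
B_{r_-}(z_j) \subseteq B_r(z) \subseteq B_{r_+}(z_j) .
\end{equation*}
Integrate $\phi^2$ over these three caps. Since $\vol(B_s)/s^2 = 4\pi \sin^2(s/2)/s^2$ decreases on $(0,\pi]$, we get
\begin{equation*}
(1-\epsilon)^3 \leq (1-\epsilon) \frac{\vol(B_{r_-})}{\vol(B_r)} \leq Y(B_r(z)) \leq (1+\epsilon) \frac{\vol(B_{r_+})}{\vol(B_r)} \leq (1+\epsilon)^3 .
\end{equation*}
Thus $|Y(B_r(z)) - 1| \leq 7\epsilon$ for every $z$, and $D(r,m) \leq 7\epsilon/(4\pi) < \epsilon$. \qed

\section{Exponential moments and proof of Lemma~\ref{lem:tails}} \label{sec:chernoff}

The variable $Y(B)$ is a nonnegative quadratic form in the standard Gaussian vector $(\xi_j)$. After an orthogonal change of the basis $(\phi_j)$, which does not affect the law of $\phi$, the form is diagonal:
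\begin{equation*}
Y(B) = \sum_j \lambda_j \xi_j^2, \qquad \lambda_j = \frac{4\pi}{(2m+1)\vol(B)} \int_B \phi_j^2 .
\end{equation*}
Fact~\ref{fact:addition} gives $\sum_j \lambda_j = 1$. Proposition~\ref{prop:mass} with $d = 2s$, together with \eqref{eqn:volume}, gives
\begin{equation*}
0 \leq \lambda_j \leq \frac{\pi^2}{(2m+1)s^2} \cdot \frac{4s}{\pi} \leq \Lambda, \qquad \text{where } \Lambda = \frac{2\pi}{sm} .
\end{equation*}
In particular, $\sum_j \lambda_j^2 \leq \Lambda$.

For a standard Gaussian $\xi$ and $|u| \leq 1/4$,
\begin{equation*}
\log \E \, e^{u(\xi^2 - 1)} = -u - \tfrac12 \log(1-2u) = \sum_{k \geq 2} \frac{(2u)^k}{2k} \leq \frac{u^2}{1 - 2|u|} \leq 2u^2 .
\end{equation*}
Let $\tau = \epsilon/(4\Lambda)$, so that this applies to each $u = \pm\tau\lambda_j$. For either sign, Markov's inequality and independence give
\begin{equation*}
\prob\{ \pm(Y(B) - 1) > \epsilon \} \leq \exp\Big( -\tau\epsilon + 2\tau^2 \sum_j \lambda_j^2 \Big) \leq \exp\left( -\frac{\epsilon^2}{8\Lambda} \right) .
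\end{equation*}
Adding the two bounds proves the lemma, and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusion} \label{sec:conc}

The complex-valued case mentioned in \cite{dCI} follows from the real one. A complex Gaussian harmonic has the form $(\phi' + i\phi'')/\sqrt{2}$, where $\phi'$ and $\phi''$ are independent copies of $\phi$. Its discrepancy is at most the average of theirs, so \eqref{eqn:main} holds with an extra factor of $2$.

The argument also gives the extension to $S^n$, $n \geq 2$, that was anticipated in \cite{dCI}. The generating function of the kernels of the $\Pi_\ell$ is then
\begin{equation*}
\frac{1}{\vol(S^n)} \cdot \frac{1-w^2}{(1 - 2w\cos\theta + w^2)^{(n+1)/2}} .
\end{equation*}
Replace the frequencies $\ell + \frac12$ in Section~\ref{sec:mass} by $\ell + \frac{n-1}{2}$. The limit in \eqref{eqn:square} becomes
\begin{equation*}
(-1)^n \frac{4\sin^2 t}{(2\cos\theta - 2\cos t)^{n+1}} .
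\end{equation*}
For even $n$, the rest of the proof is unchanged. For odd $n$, it is $\Re K_\rho$ that tends to $0$, and one uses cosines in place of sines. So Proposition~\ref{prop:mass} holds on $S^n$ with the same constant $2/\pi$.

The harmonics of degree $m$ on $S^n$ form a space of dimension $\asymp_n m^{n-1}$, and $\vol(B_s) \asymp_n s^n$, so Section~\ref{sec:chernoff} applies with $\Lambda \asymp_n (sm)^{1-n}$. Normalize $\phi$ by $\E\|\phi\|^2 = 1$ and measure the discrepancy from $1/\vol(S^n)$. Section~\ref{sec:grid}, run with a small multiple of $\epsilon$, then gives
\begin{equation*}
\prob\{ D(r,m) > \epsilon \} \leq C_n (\epsilon r)^{-n} \exp\big( -c_n \epsilon^2 (rm)^{n-1} \big), \qquad 0 < \epsilon \leq 1/2,
\end{equation*}
with positive constants depending only on $n$. Hence equidistribution on all caps of $S^n$ holds when $m \to \infty$ and $(rm)^{n-1}/\log m \to \infty$.

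\begin{thebibliography}{99}

\bibitem{BL} N. Burq and G. Lebeau, \emph{Injections de Sobolev probabilistes et applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 917--962.

\bibitem{dCI} M. de Courcy-Ireland, \emph{Small-scale equidistribution for random spherical harmonics}, arXiv:1711.01317.

\bibitem{dCI2} M. de Courcy-Ireland, \emph{Shrinking scale equidistribution for monochromatic random waves on compact manifolds}, arXiv:1902.05271.

\bibitem{HT} X. Han and M. Tacy, \emph{Equidistribution of random waves on small balls}, arXiv:1611.05983.

\bibitem{LM} B. Laurent and P. Massart, \emph{Adaptive estimation of a quadratic functional by model selection}, Ann. Statist. \textbf{28} (2000), 1302--1338.

\bibitem{MW} S. Muirhead and I. Wigman, \emph{Sign-balance of random Laplace eigenfunctions}, arXiv:2604.22567.

\bibitem{So} C. D. Sogge, \emph{Localized $L^p$-estimates of eigenfunctions: A note on an article of Hezari and Rivi\`ere}, arXiv:1503.07238.

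\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{T} M. E. Taylor, \emph{Partial Differential Equations II: Qualitative Studies of Linear Equations}, Springer, 1996.

\end{thebibliography}

\end{document}
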